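\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\par\medskip$#1^0$.\ }

\title{On minimax regression estimation under arbitrary design}
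\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of a H\"older regression function on $\bR^d$ when nothing is
assumed about the design and the $\bL_p$--loss is taken with respect to an arbitrary
measure. For every smoothness $\beta>0$, every design and every such measure we
determine the minimax risk up to a factor depending only on $\beta$, $d$ and $p$:
it is the $\bL_p$--norm of the point--wise modulus of continuity. The risk is attained
by a point--wise procedure, which also adapts to $\beta$ at a logarithmic cost.
As a consequence we find the minimax rates under covariate shift with a given
transfer exponent for all $\beta$. Two zones appear that are absent for
$\beta\le1$. We also give a necessary and sufficient condition on the tails of the
design for the classical rate to hold.
\end{abstract}

\section{Introduction}

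Suppose that we observe pairs $(X_i,Y_i)\in\bR^d\times\bR$ satisfying
\[
 Y_i=f(X_i)+\xi_i,\qquad i=1,\ldots,n .
\]
The design points $X_i$ are independent, $X_i$ has law $P_i$, and the $\xi_i$ are
independent standard normal variables, independent of the design. The laws $P_i$ are
arbitrary. They may be point masses (a deterministic design), they may coincide (a
random design), or they may take two values (a source sample and a target sample).
We put $\mu=P_1+\cdots+P_n$. Given a $\sigma$--finite Borel measure $Q$ on $\bR^d$
and $p\in[1,\infty)$, the risk of an estimator $\hat f$ on the unit H\"older ball
$\bH_\beta$ and the minimax risk are
\[
 \cR_p[\hat f;\bH_\beta]=\sup_{f\in\bH_\beta}
 \Big(\bE_f\int|\hat f-f|^p\,\rd Q\Big)^{1/p},\qquad
 \phi(\bH_\beta)=\inf_{\hat f}\cR_p[\hat f;\bH_\beta].
\]
The measure $Q$ says where predictions are needed. When it differs from the law of the
design one speaks of \emph{covariate shift}. Two questions arise.
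\begin{itemize}
\item[(i)] What is the order of $\phi(\bH_\beta)$ for a given design and a given $Q$?
\item[(ii)] What can be achieved when $\beta$, or the law of the design, is unknown?
\end{itemize}
If the design law and $Q$ have densities bounded away from zero and infinity on a cube,
then $\phi(\bH_\beta)\asymp n^{-\beta/(2\beta+d)}$ \citep{Stone}. We recall what is
known beyond this case, beginning with dimension one.

\citet{Gai05} found the point--wise rates when the design density is regularly varying
at the point of interest, and \citet{Gai09} obtained spatially varying rates in the
uniform norm. \citet{Ches} studied $\bL_p$--losses under conditions on the design
density. For Lipschitz functions and doubling designs on $[0,1]$, \citet{SHZ}
expressed the optimal local rate through the design masses of intervals and applied it
to covariate shift.

In the multivariate problem with $p=2$ and $P_i=Q$, the classical rate holds for every
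design of bounded support \citep{Kohler}. For local averaging estimators \citet{KKW}
replaced bounded support by a moment of order greater than $2\beta$.
Covariate shift was quantified by \citet{KM}, in classification, through a
\emph{transfer exponent} $\gamma$ that compares the masses of small balls under the
source law $P$ and the target law $Q$. \citet{PMW} introduced an integrated version of
this comparison for regression, and \citet{ZH} treated heavy--tailed designs.
With $n_P$ source and $n_Q$ target observations and $p=2$, the rate associated with
the transfer exponent is
\begin{equation}\label{eq:KM}
 \min\big\{n_P^{-\beta/(2\beta+d+\gamma)},\;n_Q^{-\beta/(2\beta+d)}\big\}.
\end{equation}
These three papers assume $\beta\le 1$. Their lower bounds are proved for least
favourable pairs $(P,Q)$ within a family, and not for a given pair.

Results for a given design are available in other situations. If $Q$ is a point mass,
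the risk is described by a modulus of continuity \citep{IK,Donoho}. The recent work of
\citet{BK} on point--wise density estimation shows how strongly such risks depend on the
geometry of the support. For $p=2$, \citet{PWX} characterized the minimax risk over
ellipsoids, and \citet{JN} showed that linear estimators are optimal up to logarithmic
factors over a larger family of convex sets.

We are not aware of an answer to question (i) for $\beta>1$. The difficulty is that
masses of balls no longer determine the risk. A design may concentrate near the zero
set of a smooth function, on many scales at once. The functions that are hardest to
detect at different points then overlap, and the usual construction from disjoint bumps
gives too small a lower bound. Our results are the following.

\smallskip
1.~We answer question (i) for all $\beta$, $d$, $p<\infty$, all designs and all $Q$:
\begin{equation}\label{eq:main}
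 \phi(\bH_\beta)\asymp\Big(\int\omega_\beta^p\,\rd Q\Big)^{1/p},\qquad
 \omega_\beta(x)=\sup\Big\{|f(x)|:\ f\in\bH_\beta,\ \int f^2\rd\mu\le1\Big\}.
\end{equation}
The bound is non--asymptotic, and its constants depend only on $\beta$, $d$ and $p$.

2.~The upper bounds follow the method that \citet{GL} developed for density estimation.
An estimator is selected separately at each point, a point--wise oracle inequality with
a controlled remainder is integrated, and the integral is evaluated slice by slice.
We show that on H\"older classes integration of point--wise risks loses nothing,
whatever the design. The new ingredient is Proposition~\ref{prop}: the modulus
$\omega_\beta$ is realized at all points at once by functions whose supports have
bounded overlap. This yields the lower bound in (\ref{eq:main}). It also takes over the
role that the maximal operator, which is tied to the Lebesgue measure, plays in
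\citet{GL}.

3.~We find the minimax rates under a transfer exponent for all $\beta$ and $p<\infty$,
with $P$ and $Q$ unknown. For $p=2$, formula (\ref{eq:KM}) remains valid if and only if
$\gamma(\beta-1)\le d$. Beyond this threshold the rate from the source sample stops
improving with $\beta$, and the pooled sample can give a polynomially faster rate than
either sample alone. For designs with unbounded support we identify the exact tail
condition under which the classical rate holds.

\smallskip
Section~\ref{sec:proc} describes the procedure and its oracle inequality.
Section~\ref{sec:main} contains the upper and lower bounds and their discussion, and
Section~\ref{sec:unknown} treats unknown design laws. The proofs occupy
Sections~\ref{sec:pf12}--\ref{sec:pf45} and the Appendix.

Throughout, $|x|$ is the maximum norm of $x\in\bR^d$, $|x|_1$ is its $\ell_1$--norm, and
$B(x,r)=\{y:|y-x|\le r\}$. For a multi--index, $|\alpha|$ is its order.
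We write $\|\cdot\|_\mu$ for the norm of $\bL_2(\mu)$ and
$\|\cdot\|_{p,Q}$ for that of $\bL_p(Q)$. If $I$ is a cube, $aI$ is the closed concentric
cube that is $a$ times larger. Dyadic cubes are half--open, and a dyadic number is an
integer power of $2$. Finally, $\theta=\beta\wedge1$.

\section{Selection procedure and point--wise oracle inequality}\label{sec:proc}

\subsection{H\"older classes and modulus of continuity}
For $\beta>0$ let $m=\lceil\beta\rceil-1$ and, for $f\in C^m(\bR^d)$,
\[
 \|f\|_{(\beta)}=\max_{|\alpha|\le m}\|\partial^\alpha f\|_\infty\;\vee\;
 \max_{|\alpha|=m}\ \sup_{0<|x-y|_1\le1}
 \frac{|\partial^\alpha f(x)-\partial^\alpha f(y)|}{|x-y|_1^{\beta-m}} .
\]
Put $\bH_\beta=\{f:\|f\|_{(\beta)}\le1\}$. With this choice of the norm the classes
$\bH_\beta$ decrease as $\beta$ grows. For $t>0$ define
\[
 \omega_\beta(x,t)=\sup\{|f(x)|:\ f\in\bH_\beta,\ \|f\|_\mu\le t\},
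\]
so that $\omega_\beta(x)=\omega_\beta(x,1)$. Considering constant functions and scalar
multiples we get
\begin{equation}\label{eq:omega}
 n^{-1/2}\le\omega_\beta(x)\le1,\qquad
 \omega_\beta(x,t)\le\omega_\beta(x,t')\le (t'/t)\,\omega_\beta(x,t),\quad t\le t'.
\end{equation}
In particular, another fixed radius of the ball or another fixed noise variance would
change only the constants in our results.

For a weight $w\in\bL_2(\mu)$, the maximal bias of $\sum_iw(X_i)Y_i$ at the point $x$ is
\[
 b_\beta(w,x)=\sup_{f\in\bH_\beta}\Big|\int wf\,\rd\mu-f(x)\Big|.
\]
The following duality is classical; see \citet{Donoho}. Its short proof is included in
Section~\ref{sec:pf12}.
\begin{lemma}\label{lem:dual}
For all $x$ and $t>0$,
$\ \min_{w}\{b_\beta(w,x)+t\|w\|_\mu\}=\omega_\beta(x,t)$.
\end{lemma}

\subsection{Family of estimators and majorants}
Let $\cB\subset(0,\infty)$ be a finite or countable set of candidate values of the
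smoothness. Fix $x\in\bR^d$ and put
\[
 \omega_*(x)=\inf_{\beta\in\cB}\omega_\beta(x),\qquad \varkappa=\sqrt{6p},\qquad
 t_k=\varkappa\sqrt k,\qquad M_k=\varkappa\,2^k\omega_*(x),\qquad k=1,\ldots,k^*,
\]
where $k^*$ is the first $k\geq1$ with $M_k\ge1$. Consider the sets
\[
 W_{k,\beta}=\{w\in\bL_2(\mu):\ b_\beta(w,x)+t_k\|w\|_\mu\le M_k\},\qquad\beta\in\cB .
\]
By Lemma~\ref{lem:dual}, $W_{k,\beta}\ne\emptyset$ if and only if
$\omega_\beta(x,t_k)\le M_k$. Let $k_\beta\le k^*$ be the first $k$ with this property.
By (\ref{eq:omega}) the property persists for all $k\ge k_\beta$, and $k_\beta=1$ for at
least one $\beta\in\cB$.

For fixed $k$ the sets $W_{k,\beta}$ are convex, weakly compact and nested. Hence those
that are non--empty have a non--empty intersection, and we let $w_k$ be its element of
least norm. Define
\[
 \hat f_k(x)=\sum_{i=1}^n T_{M_k/t_k^2}\big(w_k(X_i)Y_i\big),\qquad
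 T_a(z)=(-a)\vee z\wedge a .
\]
The truncation is needed because the weights are controlled only in $\bL_2(\mu)$.
The number $M_k$ will serve as a majorant of the stochastic error
$S_k(x)=\hat f_k(x)-\bE_f\hat f_k(x)$.

\subsection{Selection rule}
Put
\begin{equation}\label{eq:rule}
 \hat R_k(x)=\max_{k\le j\le k^*}\big[|\hat f_j(x)-\hat f_k(x)|-6M_j\big]_++6M_k,
 \qquad \hat f(x)=\hat f_{\hat k(x)}(x),
\end{equation}
where $\hat k(x)$ is the smallest minimizer of $\hat R_k(x)$. This is the form taken by
the rule of \citet{GL} on a totally ordered family, where it is close to the method of
\citet{Lepski}; see also \citet{CL} for adaptation over nested convex classes.
Since $\cB$ is countable and each $w_k$ is the unique solution of a convex problem,
measurability of $\hat f$ follows from the standard selection theorems.
The procedure does not use $Q$.

\subsection{Point--wise oracle inequality}
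\begin{theorem}\label{th:oracle}
Let $\beta\in\cB$ and $f\in\bH_\beta$. For every $x\in\bR^d$,
\begin{equation}\label{eq:oracle}
 |\hat f(x)-f(x)|\le 15\min\{M_k:\ \omega_\beta(x,t_k)\le M_k\}+5\zeta(x),\qquad
 \zeta(x)=\max_{k\le k^*}\big[|S_k(x)|-M_k\big]_+ .
\end{equation}
Moreover, $\bE_f\zeta^p(x)\le C\omega_*^p(x)$, where $C$ depends only on $p$.
\end{theorem}
At every point the remainder is of no larger order than the smallest of the moduli.
This is what allows us to integrate (\ref{eq:oracle}) against an arbitrary measure.

\section{Minimax estimation over H\"older classes}\label{sec:main}

\subsection{Main results}
Let $\tau_\beta(x)=\sqrt{1+\ln(\omega_\beta(x)/\omega_*(x))}$. By (\ref{eq:omega}),
$1\le\tau_\beta(x)\le\sqrt{1+\ln n}$.
\begin{theorem}\label{th:upper}
There is a constant $C$, depending only on $p$, such that for all $n$, $P_1,\ldots,P_n$,
$Q$ and all $\beta\in\cB$
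\[
 \cR_p[\hat f;\bH_\beta]\le C\big\|\omega_\beta\big(\cdot,\tau_\beta(\cdot)\big)\big\|_{p,Q}.
\]
In particular, if $\cB=\{\beta\}$ then $\cR_p[\hat f;\bH_\beta]\le C\|\omega_\beta\|_{p,Q}$.
\end{theorem}

The matching lower bound is the main result of the paper.
\begin{theorem}\label{th:lower}
For all $\beta>0$ and $d\ge1$ there is $c=c(\beta,d)>0$ such that for all
$p\in[1,\infty)$, $n$, $P_1,\ldots,P_n$ and $Q$
\[
 \phi(\bH_\beta)\ge c\,\|\omega_\beta\|_{p,Q}.
\]
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item The priors in the proof of Theorem~\ref{th:lower} depend on neither $Q$ nor $p$.
They are nearly least favourable at all points simultaneously.
\item Let $\cB$ consist of the positive rationals. By the Arzel\`a--Ascoli theorem and
Fatou's lemma, $\omega_{\beta'}(x,t)\downarrow\omega_\beta(x,t)$ as $\beta'\uparrow\beta$.
Passing to the limit in the point--wise bound (\ref{eq:pointwise}) below, we see that a
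single estimator satisfies
\[
 \cR_p[\hat f;\bH_\beta]\le C\|\omega_\beta(\cdot,\sqrt{1+\ln n})\|_{p,Q}
\]
for every $\beta>0$. Thus adaptation costs at most the division of $\mu$ by $1+\ln n$.
\end{enumerate}
\end{remark}

\subsection{Discussion}
1.~Put $\omega^0_\beta(x)=1\wedge\inf_{0<h\le1}\{h^\beta+\mu(B(x,h))^{-1/2}\}$. A bump of
radius $h=(\omega^0_\beta(x)/2)^{1/\beta}$ shows that $\omega_\beta\ge c\,\omega^0_\beta$.
If $\beta\le1$, averaging $f$ over $B(x,h)$ gives the reverse inequality. In that case
(\ref{eq:main}) says that the description by masses of balls used in \citet{SHZ} is exact
for all designs in all dimensions.

\smallskip
2.~For $\beta>1$ this description fails. Let $d=1$ and $\mu=n\delta_r$ with $r$ small.
A function equal to $c(r-x)$ near the origin gives $\omega_\beta(0)\ge cr$, whereas
$\omega^0_\beta(0)\le r^\beta+n^{-1/2}$. This is the source of the new zones in
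Section~\ref{sec:unknown}.

\smallskip
3.~Relation (\ref{eq:main}) is not a consequence of convexity of the class. On an
$\bL_2$--Sobolev ball with a regular design, the point--wise minimax rate is polynomially
slower than the $\bL_2$--rate.

\smallskip
4.~A logarithmic cost of adaptation is unavoidable when the design is regular and $Q$ is a
point mass \citep{Lepski,BL}. It is not needed for every $Q$, and we do not determine its
exact size for a given pair. Nor do we treat $p=\infty$.

\section{Transfer exponent and tail conditions}\label{sec:unknown}
The estimator of Section~\ref{sec:proc} uses $\mu$. When the laws $P_i$ are unknown, we
apply it with $\cB=\{\beta\}$ and with $\nu=\sum_i\delta_{X_i}$ in place of $\mu$. Call the
result $\tilde f$. By Theorems~\ref{th:upper} and~\ref{th:lower}, it is minimax up to a
constant conditionally on every realization of the design. We do not claim that it attains
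the unconditional bound (\ref{eq:main}) for each individual law. It is, however, minimax
over the families of laws considered next.

\subsection{Transfer exponent}
Let $\gamma\ge0$ and $A\ge2$. Following \citet{KM}, let $\cT(\gamma,A)$ be the set of
pairs $(P,Q)$ of probability measures on $[0,1]^d$ such that
\begin{equation}\label{eq:transfer}
 Q(B(x,r))\le A\,r^{-\gamma}P(B(x,r)),\qquad x\in\mathrm{supp}\,Q,\quad 0<r\le1 .
\end{equation}
Suppose that $n_P$ design points have law $P$ and $n_Q$ have law $Q$, where
$n=n_P+n_Q\ge1$. Put $\rho(r,h)=r^\theta h^{\beta-\theta}$ and define $\psi$ by
\begin{equation}\label{eq:psi}
 \psi^p=\sup_{0<r\le h\le1}\ \frac{\rho^p(r,h)}{1+(n_Pr^\gamma+n_Q)\,h^d\rho^2(r,h)} .
\end{equation}
\begin{theorem}\label{th:transfer}
For every $\beta>0$ and $p\in[1,\infty)$,
\[
 c\,\psi\le\inf_{\check f}\sup_{(P,Q)\in\cT(\gamma,A)}\cR_p[\check f;\bH_\beta]
 \le\sup_{(P,Q)\in\cT(\gamma,A)}\cR_p[\tilde f;\bH_\beta]\le C\psi .
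\]
The infimum is over all estimators, and $c,C>0$ depend only on $\beta$, $d$, $p$ and $A$.
\end{theorem}

\begin{remark}\label{rem:rates}\mbox{}
\begin{enumerate}
\item Let $n_Q=0$. For fixed $\rho$ the minimum of $r^\gamma h^d$ is reached at $h=r$ or at
$h=1$, and it equals $\rho^{\max\{\gamma,(d+\gamma)/\beta\}}$. Therefore
\[
 \psi\asymp n^{-\min\left\{\frac{\beta}{2\beta+d+\gamma},\ \frac1{2+\gamma},\ \frac1p\right\}} .
\]
The first and third exponents correspond to a \emph{dense} and a \emph{sparse} zone.
The second defines a \emph{saturation zone}, $\gamma(\beta-1)>d$ and $p<2+\gamma$,
where the rate depends on neither $\beta$ nor $d$.
\item Let $p=2$. Then $\psi^2$ is of the order of the maximum over $r\le h\le 1$ of
\begin{equation}\label{eq:three}
 \min\{\rho^2,\ (n_Pr^\gamma h^d)^{-1},\ (n_Qh^d)^{-1}\}.
\end{equation}
If $\gamma(\beta-1)\le d$, it is best to take $h=r$, and we recover (\ref{eq:KM}).
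If $\gamma(\beta-1)>d$, a weighted geometric mean of the three terms in (\ref{eq:three})
is free of $r$ and $h$. So the maximum is reached where the three terms coincide,
provided that this point satisfies $r\le h\le1$. This gives a \emph{mixed zone}:
\[
 \psi\asymp\big(n_P^{\,d}\;n_Q^{\,\gamma(\beta-1)-d}\big)^{-\frac1{\gamma(2\beta+d-2)}},
 \qquad n_P^{\frac2{2+\gamma}}\le n_Q\le n_P^{\frac{2\beta+d}{2\beta+d+\gamma}} .
\]
In its interior the rate is polynomially faster than with either sample alone. Gains from
pooling were noticed for particular pairs $(P,Q)$ by \citet{SHZ}. Here they hold for the
minimax rate over the whole family.
\item The estimator $\tilde f$ uses neither $\gamma$ nor $A$, and it need not know which
sample an observation comes from.
\end{enumerate}
\end{remark}

\subsection{Tail condition}
Now let $P_1=\cdots=P_n=Q=P$, with no restriction on the support. For a probability vector
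$\pi=(\pi_z)_{z\in\bZ^d}$ let $\cP(\pi)$ be the set of laws with $P(z+[0,1)^d)=\pi_z$ for
all $z$. Put
\[
 a=1\wedge\frac{p\beta}{2\beta+d},\qquad
 \Psi_n(\pi)=\sum_{z:\,\pi_z>0}\min\{\pi_z,\ \pi_z^{1-a}n^{-a}\}.
\]
\begin{theorem}\label{th:tail}
With constants depending only on $\beta$, $d$ and $p$,
\[
 \inf_{\check f}\sup_{P\in\cP(\pi)}\cR^p_p[\check f;\bH_\beta]\asymp
 \sup_{P\in\cP(\pi)}\cR^p_p[\tilde f;\bH_\beta]\asymp\Psi_n(\pi).
\]
\end{theorem}
By monotone convergence, for $p<2+d/\beta$ the classical rate holds on $\cP(\pi)$ if and
only if $\sum_z\pi_z^{1-a}<\infty$. This is the counterpart of the tail dominance condition
of \citet{GL}.

\begin{corollary}\label{cor}
Let $s>0$ and $R\ge2$ be fixed, and let $n\geq2$. Over all laws with
$\int|x|^s\rd P\le R$, the $p$th power of the minimax risk is of the order
\[
 n^{-a}\ \text{ if }\ a<\frac s{s+d},\qquad
 \Big(\frac{\ln n}n\Big)^{a}\ \text{ if }\ a=\frac s{s+d},\qquad
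 n^{-\frac s{s+d}}\ \text{ if }\ a>\frac s{s+d}.
\]
\end{corollary}
For $p=2$ the boundary is $s=2\beta$. Thus the moment condition of \citet{KKW} is the right
one for every $\beta$, and at $s=2\beta$ a logarithmic factor appears.

\section{Proofs of Theorems~\ref{th:oracle} and~\ref{th:upper}}\label{sec:pf12}

\subsection{Proof of Lemma~\ref{lem:dual}}
If $f\in\bH_\beta$ and $\|f\|_\mu\le t$, then $|f(x)|\le b_\beta(w,x)+t\|w\|_\mu$ for every
$w$. For the converse, consider the space of pairs $(f,u)$, $u\in\bL_2(\mu)$, with norm
$\|f\|_{(\beta)}\vee t^{-1}\|u\|_\mu$. On the subspace of pairs $(f,f)$ the functional
$f(x)$ has norm $\omega_\beta(x,t)$. By the Hahn--Banach theorem it extends, with the same
norm, to a functional $\ell(f)+\int wu\,\rd\mu$. The norm of the extension is
$\|\ell\|+t\|w\|_\mu$, and $\|\ell\|=b_\beta(w,x)$. \qed

\subsection{Proof of Theorem~\ref{th:oracle}}
$1^0$. Put $Z_i=w_k(X_i)Y_i$. For every $k$ we have $\|w_k\|_\mu\le M_k/t_k$, and
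$|f|\le1$. Hence
\[
 \sum_i\bE_fZ_i^2\le2M_k^2/t_k^2 .
\]
Since $|z-T_a(z)|\le z^2/(4a)$, the truncation changes the mean of $\sum_iZ_i$ by at most
$M_k/2$. If $k\ge k_\beta$, then $w_k\in W_{k,\beta}$, and so
\[
 |\hat f_k(x)-f(x)|\le \tfrac32M_k+|S_k(x)|\le3M_k+\zeta(x).
\]
It follows that $\hat R_{k_\beta}\le6M_{k_\beta}+2\zeta(x)$. By (\ref{eq:rule}),
$|\hat f_j-\hat f_k|\le\hat R_j+\hat R_k$ for all $j,k$. As
$\hat R_{\hat k}\le\hat R_{k_\beta}$, we obtain
\[
 |\hat f(x)-f(x)|\le2\hat R_{k_\beta}+3M_{k_\beta}+\zeta(x)\le15M_{k_\beta}+5\zeta(x),
\]
which is (\ref{eq:oracle}).

\step2 The variable $S_k(x)$ is a sum of independent centered terms bounded by
$2M_k/t_k^2$, with total variance at most $2M_k^2/t_k^2$. By Bernstein's inequality, for
$u\ge1$,
\[
 \bP_f\{|S_k(x)|>uM_k\}\le2\exp\Big\{-\frac{u^2t_k^2}{4+4u/3}\Big\}
 \le2e^{-ut_k^2/6}=2e^{-upk}.
\]
Integrating over $u$ and summing over $k$, we get
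\[
 \bE_f\zeta^p(x)\le2\Gamma(p+1)\sum_kM_k^pe^{-pk}
 \le2\Gamma(p+1)\varkappa^p\omega_*^p(x)\sum_{k\ge1}(2/e)^{pk}.
\]
The last series converges, and the theorem is proved. \qed

\subsection{Proof of Theorem~\ref{th:upper}}
By (\ref{eq:omega}), $\omega_\beta(x,t_k)\le\varkappa2^{k/2}\omega_\beta(x)$. This does not
exceed $M_k$ once $2^{k/2}\ge\omega_\beta(x)/\omega_*(x)$, so
$k_\beta-1\le3\tau_\beta^2(x)$. If $k_\beta=1$, then
$M_{k_\beta}\le2\varkappa\,\omega_\beta(x)$. Otherwise, by minimality of $k_\beta$ and by
(\ref{eq:omega}),
\[
 M_{k_\beta}=2M_{k_\beta-1}<2\omega_\beta(x,t_{k_\beta-1})
 \le4\varkappa\,\omega_\beta(x,\tau_\beta(x)).
\]
In both cases Theorem~\ref{th:oracle} gives
\begin{equation}\label{eq:pointwise}
 \bE_f|\hat f(x)-f(x)|^p\le C\omega_\beta^p(x,\tau_\beta(x)),
\end{equation}
and it remains to integrate with respect to $Q$. \qed

\section{Proof of Theorem~\ref{th:lower}}\label{sec:pf3}
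From now on $\beta$ is fixed and the measure varies. For a finite Borel measure $\mu$ we
write
\[
 N_\mu(f)=\|f\|_{(\beta)}\vee\|f\|_\mu,\qquad
 \omega[\mu](x)=\sup\{|f(x)|:N_\mu(f)\le1\}.
\]
We call $\mu$ and $\mu'$ \emph{comparable} if $N_\mu/2\le N_{\mu'}\le2N_\mu$.

\subsection{Auxiliary result}
\begin{proposition}\label{prop}
There is a constant $K=K(\beta,d)\ge1$ with the following property. To every finite Borel
measure $\mu$ on $\bR^d$ one can attach a countable family $\cG(\mu)$ of functions, and to
each $g\in\cG(\mu)$ a dyadic cube $I_g$ of side $h_g\le1$, so that:
\begin{itemize}
\item[\rm(i)] $N_\mu(g)\le1$ and $\mathrm{supp}\,g\subseteq3I_g$ for all $g\in\cG(\mu)$;
\item[\rm(ii)] $\sum_{g\in\cG(\mu)}\mathbf 1_{3I_g}(x)\le K$ for all $x$;
\item[\rm(iii)] $\omega[\mu](x)\le K\max_{g\in\cG(\mu)}|g(x)|$ for all $x$;
\item[\rm(iv)] for every $x$ there is a set $H_\mu(x)$ of at most $K$ numbers such that
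$h_g\in H_\mu(x)$ whenever $\mu'$ is comparable to $\mu$, $g\in\cG(\mu')$ and $x\in3I_g$.
\end{itemize}
\end{proposition}
The proof is in the Appendix. By (i) and Taylor's formula there is $C_0=C_0(\beta,d)\ge1$
such that
\begin{equation}\label{eq:atom}
 |g(x)|\le C_0h_g^\beta,\qquad |g(x)-g(z)|\le C_0h_g^{\beta-\theta}|x-z|^\theta,
 \qquad x,z\in\bR^d .
\end{equation}

\subsection{Derivation of the lower bound}
Let $\cG'$ be a finite subfamily of $\cG(\mu)$. For $v\in\{-1,1\}^{\cG'}$ put
\[
 f_v=\frac1{2K}\sum_{g\in\cG'}v_g\,g .
\]
By (ii), at most $2K$ terms contribute to the derivatives of $f_v$ at any two given points.
Together with (i) this shows that $f_v\in\bH_\beta$.

Fix $x$ and $g\in\cG'$, and let $v$ and $v'$ differ only in the coordinate $g$. The
Kullback--Leibler divergence between the laws of the observations under $f_v$ and $f_{v'}$
equals $\|g\|_\mu^2/(2K^2)\le1/2$. By Pinsker's inequality their total variation distance is
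at most $1/2$. Since $|f_v(x)-f_{v'}(x)|=|g(x)|/K$, every estimator $\check f$ satisfies
\[
 \tfrac12\,\bE_{f_v}|\check f(x)-f_v(x)|^p+\tfrac12\,\bE_{f_{v'}}|\check f(x)-f_{v'}(x)|^p
 \ge\frac12\Big(\frac{|g(x)|}{2K}\Big)^p .
\]
After averaging over $v$ the left--hand side no longer depends on $g$. We may therefore take
the maximum over $g$, separately for each $x$, and then integrate:
\[
 \cR_p^p[\check f;\bH_\beta]\ge\frac1{2(2K)^p}\int\max_{g\in\cG'}|g|^p\,\rd Q .
\]
Let $\cG'$ increase to $\cG(\mu)$. Monotone convergence and (iii) give the theorem with
$c=(4K^2)^{-1}$. \qed

\section{Proofs of Theorems~\ref{th:transfer} and~\ref{th:tail}}\label{sec:pf45}
Theorem~\ref{th:upper}, applied conditionally on the design, gives
\begin{equation}\label{eq:start}
 \cR_p^p[\tilde f;\bH_\beta]\le C\,\bE\int\omega^p\,\rd Q,\qquad\omega:=\omega[\nu].
\end{equation}
We bound the integral by cutting the domain into slices. The functions of
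Proposition~\ref{prop} depend on the sample, and we deal with this by the classical
leave--one--out device.

\subsection{Preliminaries}
For $z\in\bR^d$ let $\nu_z=\nu+\delta_z$; then $N_\nu\le N_{\nu_z}\le\sqrt2N_\nu$. Let
$\nu_z'$ be obtained from $\nu_z$ by rounding its $n+1$ points to a fixed lattice. We take the
lattice so fine that $|\,\|f\|_{\nu_z'}-\|f\|_{\nu_z}|\le(\sqrt2-1)\|f\|_{(\beta)}$ for all
$f$ and all positions of the points. Then $N_{\nu'_z}$ and $N_{\nu_z}$ differ by a factor of
at most $\sqrt2$, and $\nu_z'$ is comparable to $\nu$. Put $\cG_z=\cG(\nu_z')$. Because of the
rounding, $\cG_z$ takes countably many values and depends measurably on the points.
By Proposition~\ref{prop}, for all $x$, $z$ and $g\in\cG_z$,
\begin{equation}\label{eq:Gz}
 \|g\|^2_{\nu_z}\le2,\qquad |g(x)|\le2\omega(x),\qquad
 \omega(x)\le2K\max_{g'\in\cG_z}|g'(x)| .
\end{equation}
Define
\[
 U(z)=\sum_{g\in\cG_z}h_g^d\,g^2(z).
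\]
\begin{lemma}\label{lem:loo}
Suppose that $n'\ge0$ of the design points have law $P'$. Then, for every cube $I$ of side
one, $\bE\int_IU\,\rd P'\le C/(n'+1)$ with $C=C(\beta,d)$.
\end{lemma}
\begin{proof}
Let $Z_1,\ldots,Z_{n'}$ be these points, and let $Z_0$ have law $P'$ and be independent of the
design. The family $\cG_{Z_0}$ is a symmetric function of $Z_0,\ldots,Z_{n'}$. By
exchangeability and (\ref{eq:Gz}),
\[
 (n'+1)\,\bE\int_IU\,\rd P'=\bE\sum_{g\in\cG_{Z_0}}h_g^d\sum_{i=0}^{n'}g^2(Z_i)\mathbf 1_I(Z_i)
 \le2\,\bE\sum_{g\in\cG_{Z_0}:\ 3I_g\cap I\ne\emptyset}h_g^d .
\]
The cubes $3I_g$ in the last sum lie in $7I$. By Proposition~\ref{prop}(ii) the sum is at most
$7^dK$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:transfer}. Upper bound}
$1^0$. \emph{Slices.} For dyadic $h\le1$ let
\[
 u_h(x)=\sup\{|g(x)|:\ g\in\cG_z\text{ for some }z,\ h_g=h\},
\]
the supremum of the empty set being zero. By Proposition~\ref{prop}(iv), $u_h(x)\ne0$ for at
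most $K$ values of $h$. By (\ref{eq:Gz}), $\max_hu_h(x)\ge\omega(x)/(2K)$. Start from a
maximizing $h$. As long as there is $h'<h$ with $u_{h'}(x)>u_h(x)/(64K)$, replace $h$ by $h'$.
After at most $K$ replacements we reach a value $h$ with
\begin{equation}\label{eq:gap}
 u_h(x)\ge (64K)^{-K-1}\omega(x),\qquad u_{h'}(x)\le\frac{u_h(x)}{64K}\quad\text{for all }h'<h .
\end{equation}
Let $h(x)$ be the largest $h$ satisfying (\ref{eq:gap}). For dyadic $\e$ and $h$ define
\[
 \cX_{\e,h}=\{x\in\mathrm{supp}\,Q:\ h(x)=h,\ \e<u_h(x)\le2\e\}.
\]
The functions $u_h$ and $\omega$ are lower semicontinuous, so these sets form a Borel partition
of $\mathrm{supp}\,Q$. On $\cX_{\e,h}$ we have $\omega\le C\e$. For a non--empty slice define
$r=r(\e,h)$ by
\begin{equation}\label{eq:r}
 C_0\,\rho(r,h)=\e/(16K).
\end{equation}
By (\ref{eq:atom}), $\e\le C_0h^\beta$, and therefore $r\le h$.

\step2 \emph{Measure of a slice.} Put
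\[
 \cZ_{\e,h}=\{z:\ |g(z)|\ge\e/(8K)\text{ for some }g\in\cG_z\text{ with }h_g\ge h\}.
\]
We claim that
\begin{equation}\label{eq:incl}
 B(x,r)\subseteq\cZ_{\e,h}\qquad\text{for all }x\in\cX_{\e,h}.
\end{equation}
Let $z\in B(x,r)$. Since $u_h(x)>\e$, one of the families $\cG_{z'}$ contains a function $g_0$
with $h_{g_0}=h$ and $|g_0(x)|>\e$. By (\ref{eq:atom}) and (\ref{eq:r}), $|g_0(z)|\ge\e/2$.
Then (\ref{eq:Gz}) gives $\omega(z)\ge\e/4$, and it provides $g\in\cG_z$ with
$|g(z)|\ge\e/(8K)$. If $h_g<h$, then (\ref{eq:atom}) and (\ref{eq:r}) yield
\[
 u_{h_g}(x)\ge|g(x)|\ge\frac{\e}{16K}\ge\frac{u_h(x)}{32K},
\]
contrary to (\ref{eq:gap}). So $h_g\ge h$, and (\ref{eq:incl}) holds.

Take a maximal subset of $\cX_{\e,h}$ whose points are more than $r$ apart. The balls of radius
$r$ around them cover $\cX_{\e,h}$, and no point lies in more than $3^d$ of these balls. From
(\ref{eq:transfer}) and (\ref{eq:incl}) we get
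\begin{equation}\label{eq:slice}
 r^\gamma Q(\cX_{\e,h})\le3^dA\,P(\cZ_{\e,h}),\qquad Q(\cX_{\e,h})\le Q(\cZ_{\e,h}).
\end{equation}

\step3 \emph{Summation.} For each $g\in\cG_z$ we sum over dyadic $h\le h_g$ and
$\e\le8K|g(z)|$. This gives
\[
 \sum_{\e,h}h^d\e^2\,\mathbf 1_{\cZ_{\e,h}}(z)\le C\,U(z).
\]
By (\ref{eq:psi}) and (\ref{eq:r}), $\e^p\le C\psi^p[1+(n_Pr^\gamma+n_Q)h^d\e^2]$ for every
non--empty slice. Using (\ref{eq:slice}) we obtain
\[
 \int\omega^p\,\rd Q\le C\sum_{\e,h}\e^pQ(\cX_{\e,h})
 \le C\psi^p\Big[1+n_P\int U\,\rd P+n_Q\int U\,\rd Q\Big].
\]
By Lemma~\ref{lem:loo} the bracket has bounded expectation. In view of (\ref{eq:start}) the
upper bound is proved. \qed

\subsection{Proof of Theorem~\ref{th:transfer}. Lower bound}
$1^0$. Fix $0<r\le h\le1$ and write $\rho=\rho(r,h)$. Let $J=\lceil1/h\rceil$ and
$\Delta=1/(2J)\in[h/4,h/2]$. With $e_1$ the first coordinate vector, put
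\[
 x_l=\Delta l,\quad y_l=x_l+\tfrac r{16}e_1,\quad l\in\{1,\ldots,J\}^d,\qquad
 x^\circ=(1,\ldots,1).
\]
Let $q=\frac12[1+(n_Pr^\gamma+n_Q)h^d\rho^2]^{-1}$, and define
\[
 Q=(1-q)\delta_{x^\circ}+\frac q{J^d}\sum_l\delta_{x_l},\qquad
 P=(1-q)\delta_{x^\circ}+\frac q{J^d}\sum_l\big[r^\gamma\delta_{x_l}+(1-r^\gamma)\delta_{y_l}\big].
\]
We check (\ref{eq:transfer}). For balls of radius at most $r$ it follows from
$P\ge r^\gamma Q$. A ball containing $x^\circ$ has $P$--measure at least $1/2$. Any remaining
ball $B$ has radius greater than $r$ and is centered at some $x_l$. Consider the points
$x_k\in B$ on one line parallel to $e_1$. All but the last of them have $y_k\in B$, and so does
the one with $k_1=l_1$. Hence at least half of the points $x_k\in B$ have $y_k\in B$, and
$P(B)\ge Q(B)/2$. Thus $(P,Q)\in\cT(\gamma,2)$.

\step2 For each $l$ there is $g_l\in\bH_\beta$ with $c\rho\le g_l(x_l)\le\rho$ that vanishes at
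$x^\circ$, at all $y_k$, and at all $x_k$ with $k\ne l$. If $\beta\le1$, take a bump of radius
$r/32$ centered at $x_l$. If $\beta>1$, take
$g_l(x)=c'\Delta^\beta\varphi((x-y_l)/\Delta)$ with a small constant $c'$, where $\varphi$ is
smooth, is supported in $(-1/2,1/2)^d$, and satisfies $\varphi(u)=-u_1$ for $|u|\le1/4$.

For $\mu=n_PP+n_QQ$ we have $\|g_l\|_\mu^2\le q\,h^d(n_Pr^\gamma+n_Q)\rho^2\le1$. So
$\omega[\mu](x_l)\ge c\rho$ for all $l$, and by Theorem~\ref{th:lower} the $p$th power of the
minimax risk for this pair is at least $cq\rho^p$. Taking the supremum over $r$ and $h$
completes the proof. \qed

\subsection{Proofs of Theorem~\ref{th:tail} and Corollary~\ref{cor}}
$1^0$. Let $p_0=2+d/\beta$, so that $a=1\wedge(p/p_0)$. By (\ref{eq:Gz}) with $z=x$ and by
(\ref{eq:atom}),
\[
 \omega^{p_0}(x)\le C\max_{g\in\cG_x}g^2(x)h_g^d\le C\,U(x).
\]
Lemma~\ref{lem:loo} gives $\bE\int_I\omega^{p_0}\rd P\le C/n$ for each cube $I=z+[0,1)^d$. We
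use H\"older's inequality if $p<p_0$, and the bound $\omega\le1$ in all cases, to conclude that
\[
 \bE\int_I\omega^p\,\rd P\le C\min\{\pi_z,\ \pi_z^{1-a}n^{-a}\}.
\]
Summation over $z$ and (\ref{eq:start}) give the upper bound.

\step2 Let $p\le p_0$. Divide each cube with $\pi_z>0$ into $J^d$ equal subcubes, where
$J=\lceil(n\pi_z)^{1/(2\beta+d)}\rceil$, and spread the mass $\pi_z$ evenly over their centers.
A bump of height $cJ^{-\beta}$ inside one subcube has $N_{nP}$--norm at most one. Hence
$\omega[nP]\ge cJ^{-\beta}$ at the centers.

Let $p>p_0$. Put the mass $\pi_z\wedge n^{-1}$ at the center of the cube and the rest at the
corner $z$. A bump inside the cube shows that $\omega[nP]\ge c$ at the center.

In both cases $\int\omega[nP]^p\,\rd P\ge c\Psi_n(\pi)$, and Theorem~\ref{th:lower} gives the
lower bound. Theorem~\ref{th:tail} is proved.

\step3 Since $\tilde f$ does not depend on $\pi$, for the corollary it suffices to maximize
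$\Psi_n(\pi)$. Group the cubes into the shell $\{z=0\}$ and the shells
$\{2^{k-1}\le|z|<2^k\}$, $k\ge1$. Write the mass of the $k$th shell as $2^{-ks}v_k$. The moment
condition implies $\sum_kv_k\le C$. Conversely, it holds on all of $\cP(\pi)$ if
$\sum_{k\ge1}v_k\le c$ with $c$ small.

Let $k_n$ be the least $k$ with $2^{k(s+d)}\ge n$. The shells with $k>k_n$ contribute at most
$Cn^{-s/(s+d)}$ to $\Psi_n(\pi)$. By concavity, the others contribute at most
\[
 Cn^{-a}\sum_{k\le k_n}v_k^{1-a}\,2^{k[a(s+d)-s]} .
\]
If $a(s+d)\ne s$, this sum is dominated by a geometric series. If $a(s+d)=s$, it is at most
$Ck_n^a$ by H\"older's inequality. This proves the three upper bounds. They are attained by
spreading the mass evenly within each shell and taking, respectively, $v_0=1$;
$v_k=c/k_n$ for $1\le k\le k_n$; and $v_{k_n}=c$. Any remaining mass goes to $z=0$. \qed

\appendix
\section{Proof of Proposition~\ref{prop}}
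Convex sets of jets, and stopping scales defined by their shape, come from the work of
\citet{Fef} on Whitney's extension problem. That a rescaled ellipsoid of jets can change its
position relative to the unit ball only boundedly often is an idea of \citet{CFIK}. No result of
these papers is used below. All constants depend only on $\beta$ and $d$.

\step1 \emph{Jets and local nets.} Let $\eta=\beta-m\in(0,1]$. Write
$J_xf=(\partial^\alpha f(x))_{|\alpha|\le m}\in\bR^D$, where $D=\binom{m+d}d$. For $h\in(0,1]$ and
$u\in\bR^D$ put $|u|_h^2=\sum_\alpha h^{2(|\alpha|-\beta)}u_\alpha^2$. Then
\begin{equation}\label{eq:scale}
 2^\eta|u|_h\le|u|_{h/2}\le2^\beta|u|_h .
\end{equation}
By Taylor's formula there is $C_1\ge1$ such that
\begin{equation}\label{eq:taylor}
 |J_xf|_h\le C_1\big(|J_yf|_h+\|f\|_{(\beta)}\big),\qquad|x-y|\le3h .
\end{equation}
For a dyadic cube $I$ of side $h\le1$ let $\chi_I$ be a rescaled copy of a fixed smooth function,
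with $0\le\chi_I\le1$, $\chi_I=1$ on $2I$, and support in the interior of $3I$. Let $y\in I$ and
$V=|J_yf|_h+\|f\|_{(\beta)}$. By (\ref{eq:taylor}), on $3I$ the derivative $\partial^\alpha f$ is
bounded by $C_1Vh^{\beta-|\alpha|}$, and its $\eta$--H\"older seminorm is at most
$CVh^{m-|\alpha|}$. Leibniz's rule gives $\|\chi_If\|_{(\beta)}\le CV$. Since also
$\|\chi_If\|_\mu\le\|f\|_\mu$,
\begin{equation}\label{eq:cutoff}
 N_\mu(\chi_If)\le C\big(|J_yf|_h+N_\mu(f)\big),\qquad J_y(\chi_If)=J_yf .
\end{equation}

Let $\cA_I=\{g:N_\mu(g)\le1,\ \mathrm{supp}\,g\subseteq3I\}$, and let $x_I$ be the center of $I$.
The functions $h^{-\beta}g(x_I+h\,\cdot)$, $g\in\cA_I$, have uniformly bounded
$\|\cdot\|_{(\beta)}$--norms and a common compact support. By the Arzel\`a--Ascoli theorem they lie
in a fixed totally bounded subset of $C^m$. Hence for every $\delta\in(0,1)$ there is a set
$\cN_I\subseteq\cA_I$ of at most $L(\delta)$ elements such that
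\begin{equation}\label{eq:net}
 \min_{g'\in\cN_I}\ \sup_y|J_y(g-g')|_h\le\delta\qquad\text{for all }g\in\cA_I .
\end{equation}
Here $L(\delta)$ depends on neither $I$ nor $\mu$. The value of $\delta$ is fixed in step $5^0$.

\step2 \emph{Singular values.} The set $E(x)=\{J_xf:N_\mu(f)\le1\}$ is convex and symmetric. It is
compact by the Arzel\`a--Ascoli theorem and Fatou's lemma, and it has non--empty interior because
$\mu$ is finite. By John's theorem there is a Euclidean norm $\|\cdot\|_x$ on $\bR^D$ with
\begin{equation}\label{eq:john}
 \{\|u\|_x\le1\}\subseteq E(x)\subseteq\{\|u\|_x\le\sqrt D\}.
\end{equation}
Choose a basis $e_1(x,h),\ldots,e_D(x,h)$ that is orthonormal for $\|\cdot\|_x$ and orthogonal for
$|\cdot|_h$, ordered so that the numbers $\lambda_i(x,h)=|e_i(x,h)|_h>0$ do not increase with $i$.
By (\ref{eq:scale}), the min--max principle and (\ref{eq:john}),
\begin{equation}\label{eq:growth}
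 2^\eta\lambda_i(x,h)\le\lambda_i(x,h/2)\le2^\beta\lambda_i(x,h),\qquad\lambda_i(x,1)\le\sqrt D .
\end{equation}

Let $\mu'$ be comparable to $\mu$, and mark its objects with a prime. With $C_2=2DC_1$ we claim that,
for $|x-y|\le3h$,
\begin{equation}\label{eq:stable}
 \lambda_i'(y,h)\le C_2\big(\lambda_i(x,h)+1\big),\qquad
 \lambda_i(x,h)\le C_2\big(\lambda_i'(y,h)+1\big).
\end{equation}
Choose $f_1,\ldots,f_i$ with $N_{\mu'}(f_l)\le1$ and $J_yf_l=e_l'(y,h)$. There is a combination
$f=\sum_lc_lf_l$ with $\sum_lc_l^2=1$ such that $J_xf$ lies in the span of
$e_i(x,h),\ldots,e_D(x,h)$, since this imposes only $i-1$ linear conditions. We have
$N_\mu(f)\le2\sqrt D$, so $\|J_xf\|_x\le2D$ and $|J_xf|_h\le2D\lambda_i(x,h)$. On the other hand,
$|J_yf|_h\ge\lambda_i'(y,h)$. Now (\ref{eq:taylor}), with $x$ and $y$ interchanged, gives the first
inequality in (\ref{eq:stable}). The second follows by symmetry.

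\step3 \emph{Definition of the family; proof of} (i), (ii) \emph{and} (iv). Put $\Lambda=2C_2$, and
note that $\Lambda>\sqrt D$. Call a dyadic $h\le1$ \emph{critical for $y$} if
$\Lambda<\lambda_i(y,h)\le2^\beta\Lambda$ for some $i$. Call a dyadic cube \emph{critical} if its side
is critical for one of its points. Let $\cG(\mu)$ be the disjoint union of the nets $\cN_I$ over all
critical cubes $I$, and put $I_g=I$ for $g\in\cN_I$. Property (i) holds by construction.

Let $H_\mu(x)$ be the set of dyadic $h\le1$ such that $1<\lambda_i(x,h)\le C_2(2^\beta\Lambda+1)$ for
some $i$. By (\ref{eq:growth}) it has at most $K_0$ elements, where $K_0$ does not depend on
$\delta$. Suppose that $I$ is critical for a measure comparable to $\mu$ and that $x\in3I$. Then, by
(\ref{eq:stable}), the side of $I$ belongs to $H_\mu(x)$. This proves (iv). For each side length at
most $4^d$ dyadic cubes satisfy $x\in3I$, so (ii) holds with the constant $4^dK_0L(\delta)$. In
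particular, each point has at most $K_0$ critical scales.

\step4 \emph{Decomposition of an extremal jet.} Fix $y$. Write $h_j=2^{-j}$, and call the index $j$
critical if $h_j$ is critical for $y$. Let $\Pi_j$ be the projection onto the span of those
$e_i(y,h_j)$ for which $\lambda_i(y,h_j)\le\Lambda$, along the other basis vectors. It is an
orthogonal projection for both $\|\cdot\|_y$ and $|\cdot|_{h_j}$. By (\ref{eq:growth}), $\Pi_0$ is the
identity, and $\Pi_j=0$ for large $j$.

Take $u_0\in E(y)$ whose coordinate with $\alpha=0$ equals $\omega[\mu](y)$. We construct vectors
$u_j$ in the range of $\Pi_j$. Suppose that $u_{j-1}$ is given. By (\ref{eq:scale}),
\begin{equation}\label{eq:inv}
 |u_{j-1}|_{h_j}\le2^\beta\Lambda\|u_{j-1}\|_y .
\end{equation}
If $j$ is not critical, put $v_j=u_{j-1}$.

If $j$ is critical, let $I$ be the dyadic cube of side $h_j$ that contains $y$; it is a critical cube.
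By (\ref{eq:john}) there is $f$ with $J_yf=u_{j-1}$ and $N_\mu(f)\le\|u_{j-1}\|_y$. By
(\ref{eq:cutoff}) and (\ref{eq:inv}), $\chi_If\in s_j\cA_I$, where $s_j=C_3\|u_{j-1}\|_y$. So by
(\ref{eq:net}) there is $g_j\in\cN_I$ such that the vector $v_j=u_{j-1}-s_jJ_yg_j$ satisfies
\begin{equation}\label{eq:crit}
 |v_j|_{h_j}\le\delta s_j,\qquad\|v_j\|_y\le(1+C_3\sqrt D)\|u_{j-1}\|_y .
\end{equation}
In both cases put $u_j=\Pi_jv_j$ and $z_j=v_j-u_j$.

The norm $\|u_j\|_y$ can increase only at critical steps, and there are at most $K_0$ of them. Hence
all the numbers $\|u_j\|_y$ and $s_j$ are bounded by a constant $T$ that does not depend on $\delta$.
Since $u_j=0$ for large $j$,
\begin{equation}\label{eq:decomp}
 u_0=\sum_{j\ \mathrm{critical}}s_jJ_yg_j+\sum_{j\ge1}z_j .
\end{equation}

\step5 \emph{Proof of} (iii). Suppose that $z_j\ne0$. Then some $\lambda_i(y,h_j)$ exceeds $\Lambda$.
By (\ref{eq:growth}), the first index at which a given $\lambda_i$ exceeds $\Lambda$ is critical. Let
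$j-l$ be the last critical index not exceeding $j$. Every $\lambda_i$ that exceeds $\Lambda$ at step
$j$ already did so at step $j-l$. By (\ref{eq:growth}) it is therefore at least $2^{\eta l}\Lambda$ at
step $j$, and
\[
 \|z_j\|_y\le2^{-\eta l}\Lambda^{-1}|v_j|_{h_j}.
\]
We have two bounds on $|v_j|_{h_j}$. After step $j-l$ only the projections act, so (\ref{eq:crit}) and
(\ref{eq:scale}) give $|v_j|_{h_j}\le2^{\beta l}\delta T$. Also $|v_j|_{h_j}\le2^\beta\Lambda T$, by
(\ref{eq:inv}) if $l\ge1$ and by (\ref{eq:crit}) if $l=0$. Consequently
\[
 \sum_{j\ge1}\|z_j\|_y\le K_0T\sum_{l\ge0}2^{-\eta l}\min\{2^{\beta l}\delta,\,2^\beta\}.
\]
By dominated convergence the right--hand side tends to zero with $\delta$. Fix
$\delta=\delta(\beta,d)$ so that it is at most $1/2$.

By (\ref{eq:john}), $\sum_jz_j\in\frac12E(y)$. Taking the coordinate with $\alpha=0$ in
(\ref{eq:decomp}), we obtain
\[
 \omega[\mu](y)\le K_0T\max_{g\in\cG(\mu)}|g(y)|+\tfrac12\,\omega[\mu](y).
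\]
This proves (iii), and the proposition holds with $K=\max\{4^dK_0L(\delta),\,2K_0T\}$. \qed

\end{document}
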